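\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Fourier-Mukai transforms and Hilbert function strata]{Instability of Fourier-Mukai transforms and Hilbert function strata on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

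\begin{abstract}
Fix a Mukai vector of positive rank and positive square on a polarized abelian surface. We consider the semi-stable sheaves whose Fourier-Mukai transform is at least as unstable as a given Harder-Narasimhan type, and those whose cohomological rank function satisfies given lower bounds. For all these loci we prove a numerical criterion for non-emptiness and an exact formula for the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,H)$ be a polarized complex abelian surface and put $n:=(H^2)/2$. A Mukai vector is an element $u=(r,\xi,a)$ of $\mathbb Z\oplus\NS(X)\oplus\mathbb Z$, and its square is $\langle u^2\rangle=(\xi^2)-2ra$. We write
$$
r(u):=r,\quad d(u):=(\xi\cdot H),\quad a(u):=a,\quad \chi_u(x):=nrx^2+d(u)x+a .
$$
For $u\ne0$ with $\langle u^2\rangle\ge0$ we put
$$
p(u):=\begin{cases}\langle u^2\rangle/2+1&\text{if }\langle u^2\rangle>0,\\
\ell&\text{if $u$ is $\ell$ times a primitive isotropic vector, $\ell>0$.}\end{cases}
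$$
Thus $2p(u)$ is the dimension of the coarse moduli space for $u$.

Fix $v=(r,\xi,a)$ with $r>0$ and $\langle v^2\rangle>0$, and let $\cM_H(v)$ be the stack of Gieseker semi-stable sheaves $E$ with $v(E):=\operatorname{ch}(E)=v$. Let $\Phi:\mathbf D(X)\to\mathbf D(\widehat X)$ be the Fourier-Mukai transform defined by the Poincar\'e line bundle.

Much is known about the \emph{general} member $E$ of $\cM_H(v)$. Yoshioka showed that $\Phi(E)$ is stable, up to shift and duality, in Picard number one \cite{Y2}. He extended this to all abelian surfaces, for suitable polarizations and with explicit exceptions \cite{Y3}. Coskun, Nuer and Yoshioka \cite{CNY} studied when $E$ has at most one non-zero cohomology group. Our subject is the \emph{special} members. How unstable can $\Phi(E)$ be, how much cohomology can the twists of $E$ have, and how many such $E$ are there? We give exact answers, with no assumption on the Picard number, on the divisibility of $v$ or on the polarization.

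By a \emph{decomposition} of $v$ we mean a sequence $\tau=(v_1,\dots,v_m)$ of non-zero Mukai vectors with $\langle v_i^2\rangle\ge0$ and $\sum v_i=v$, whose partial sums $w_j:=v_1+\dots+v_j$ satisfy Gieseker's inequality
\begin{equation}\label{eq:G}
r\,\chi_{w_j}(x)\le r(w_j)\,\chi_v(x)\qquad(x\gg0).
\end{equation}
Negative ranks are allowed. We put $p(\tau):=\sum p(v_i)$.

(I) Assume that $d(v)>0$. For $E\in\cM_H(v)$, the complex $\Phi(E)[1]$ has a Harder-Narasimhan filtration whose factors are semi-stable sheaves or shifted duals of such, with respect to the dual polarization (see subsection \ref{subsect:FM}). The corresponding sequence of Mukai vectors on $X$ is the \emph{$\Phi$-type} of $E$. It equals $(v)$ exactly when $\Phi$ preserves the semi-stability of $E$.

Let $\fS_\Phi(v)$ be the set of decompositions such that all $d(v_i)>0$ and, for $0<s\ll1$, the numbers $(a(v_i)-s\,r(v_i))/d(v_i)$ strictly decrease with $i$. Let $\Pi_s(\tau)$ be the concave polygon with vertices $(d(w_j),a(w_j)-s\,r(w_j))$, $0\le j\le m$. We write $\tau\preceq\tau'$ if $\Pi_s(\tau)$ lies on or below $\Pi_s(\tau')$ for $0<s\ll1$.

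\begin{thm}\label{thm:FM}
Assume that $d(v)>0$. The set $\fS_\Phi(v)$ is finite and contains the $\Phi$-type of every $E\in\cM_H(v)$. Let $\mathfrak T\subset\fS_\Phi(v)$ be any non-empty subset which is upward closed for $\preceq$. Then the locus of $E\in\cM_H(v)$ whose $\Phi$-type belongs to $\mathfrak T$ is non-empty, and its dimension is
$$
\frac{\langle v^2\rangle}{2}+\max_{\tau\in\mathfrak T}p(\tau).
$$
\end{thm}

Dimensions are those of stacks. If $v$ is primitive and $H$ is general, one adds $1$ to pass to the moduli space. The formula then becomes the maximum of $\frac12\bigl(\dim M(v)+\sum_i\dim M(v_i)\bigr)$.

\begin{cor}\label{cor:BN}
Assume that $d(v)>0$. The locus
$$
\{E\in\cM_H(v)\mid h^0(E\otimes P)\ge k\ \text{ for all }P\in\Pic^0(X)\}
$$
is non-empty if and only if some $\tau\in\fS_\Phi(v)$ satisfies $\sum_i\max(a(v_i),0)\ge k$. Its dimension is the maximum of $\langle v^2\rangle/2+p(\tau)$ over these $\tau$.
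\end{cor}

(II) We can also prescribe the cohomology of any finite number of twists at once. For $x=l/m\in\mathbb Q$, the cohomological rank function of Jiang and Pareschi \cite{JP} is
$$
h_E(x):=m^{-4}\,h^0\bigl(m_X^*E\otimes\mathcal O_X(lmH)\otimes P\bigr),\qquad P\in\Pic^0(X)\text{ general}.
$$
On the integers it is the Hilbert function of a general twist of $E$. It vanishes for $x\le-\mu$, where $\mu:=d(v)/(2nr)$.

Let $u$ satisfy $\langle u^2\rangle\ge0$, and assume that $r(u)\ne0$ or $d(u)>0$. For $s\ge0$, let $x_u(s)$ be the unique solution of $\chi_u(x)=s\,r(u)$ with $\chi_u'(x)\ge0$. Let $\fS_h(v)$ be the set of decompositions of $v$ into such vectors with
$$
-\mu<x_{v_1}(0)\quad\text{and}\quad x_{v_1}(s)<\dots<x_{v_m}(s)\quad(0<s\ll1).
$$
Each $\tau\in\fS_h(v)$ defines a continuous piecewise quadratic function
$$
h_\tau(x):=\sum_{x_{v_i}(0)<x}\chi_{v_i}(x).
$$

\begin{thm}\label{thm:Hilb}
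Let $\Sigma$ be a finite set of rational numbers greater than $-\mu$, and let $k:\Sigma\to\mathbb R$ be any function. The closed locus
$$
\mathcal W:=\{E\in\cM_H(v)\mid h_E(x)\ge k(x)\ \text{ for all }x\in\Sigma\}
$$
is non-empty if and only if some $\tau\in\fS_h(v)$ satisfies $h_\tau\ge k$ on $\Sigma$. In this case
$$
\dim\mathcal W=\frac{\langle v^2\rangle}2+\max\{p(\tau)\mid\tau\in\fS_h(v),\ h_\tau\ge k\text{ on }\Sigma\}.
$$
Moreover, for each $\tau\in\fS_h(v)$ there is $E\in\cM_H(v)$ with $h_E(x)\ge h_\tau(x)$ for all rational $x>-\mu$.
\end{thm}

This is a counterpart, for sheaves of any rank on an abelian surface, of Macaulay's bounds and of Gotzmann's stratification of the Hilbert scheme of the plane \cite{Go}. Both theorems concern loci defined by inequalities, and we do not classify the types which occur exactly. Some do not occur: $(v)$ always belongs to $\fS_\Phi(v)$, but it is not a $\Phi$-type in the exceptional cases of \cite{Y3}.

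Let us mention the closest work on special sheaves. Bayer and Li \cite{BL} determined the loci $h^0(E)\ge k$, for one fixed twist, when $c_1(E)$ generates $\NS(X)$. Chien \cite{Ch} studied the codimension of the first such locus in Picard number one. These loci differ from ours, where the condition is imposed for all of $\Pic^0(X)$. For a given sheaf, Lahoz and Rojas \cite{LR} expressed $h_E$ by Harder-Narasimhan filtrations, and Lahoz \cite{La} proved that $h_E$ is piecewise polynomial. Theorem \ref{thm:Hilb} treats the inverse problem of constructing sheaves from such a function.

The upper bounds follow from a count of extensions. The difficulty is that the general extension of a given type can be unstable, so the expected stratum can be empty. We therefore follow one object through all the walls in the space of Bridgeland stability conditions. At each wall we reassemble its stable factors so that its cohomology does not drop (Proposition \ref{prop:cross}). This may change the type, but it does not change the class in the Grothendieck group. The rank of a $2$-form attached to that class then forces the stratum in which the object ends up to be large.

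We use several known ideas. Indexing $t$-structures by intervals, and their monotonicity, come from Li's real reduction \cite{Li}. The rays of section \ref{sect:wall} are those of Bousseau's scattering diagram \cite{Bo}, and we let them merge like the sticky particles of \cite{BG}. Filtered $\Ext$ groups go back to Dr\'ezet and Le Potier \cite{DL}, and the use of a $2$-form to bound dimensions to Mumford \cite{Mum}.

Section \ref{sect:pre} contains numerical preliminaries and the $2$-form. In section \ref{sect:Br} we define a type which covers both (I) and (II), and compute the dimension of its strata. Section \ref{sect:wall} contains the wall crossing argument. The theorems are deduced in section \ref{sect:proof}.

\section{Preliminaries.}\label{sect:pre}

\subsection{Mukai vectors and intervals}

An \emph{interval} is a set $I=[b,c]\subset\mathbb R$ with $b<c$. Let $x(I)$ be its midpoint and $t(I)$ its radius. We write $[b,c]<[b',c']$ if $b<b'$ and $c<c'$. Two intervals which are not comparable in this sense are nested. We put
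$$
\zeta_I(u):=n\,r(u)\,bc+d(u)\frac{b+c}2+a(u)=\chi_u(x(I))-n\,t(I)^2\,r(u).
$$

\begin{defn}
A Mukai vector $u$ \emph{lies on} $I$ if $\langle u^2\rangle\ge0$, $\zeta_I(u)=0$ and $\chi_u'(x(I))>0$.
\end{defn}

\begin{lem}\label{lem:num}
Assume that $u$ lies on $I$.
\begin{enumerate}
\item[(1)] $\chi_u'\ge0$ on $I$, and $\chi_u'>0$ in the interior of $I$.
\item[(2)] Assume that the interiors of $I$ and $J$ meet. If $I<J$, then $\zeta_J(u)>0$. If $I>J$, then $\zeta_J(u)<0$.
\item[(3)] If $w$ also lies on $I$, then $\langle u,w\rangle\ge0$, the vector $u+w$ lies on $I$, and $p(u+w)\ge p(u)+p(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $I=[b,c]$. By the Hodge index theorem,
\begin{equation}\label{eq:ends}
\chi_u'(b)\,\chi_u'(c)=d(u)^2-4n\,r(u)a(u)\ge2n\langle u^2\rangle\ge0 .
\end{equation}
Since $\chi_u'$ is affine, this gives (1).

If $I<J=[b',c']$ in (2), then $b'$ is interior to $I$, and
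$$
2\zeta_J(u)=(b'-b)\chi_u'(c)+(c'-c)\chi_u'(b')>0.
$$
The other case is symmetric.

For (3), put $x=x(I)$ and $\delta:=u/\chi_u'(x)-w/\chi_w'(x)$. Then $\delta e^{xH}=(\rho,\eta,n\,t(I)^2\rho)$ with $(\eta\cdot H)=0$. Hence $\langle\delta^2\rangle<0$ unless $\delta=0$. So $\langle u,w\rangle>0$, unless $u$ and $w$ are proportional and isotropic, in which case $p$ is additive. If $\langle u,w\rangle>0$, then
$$
p(u+w)=\langle u^2\rangle/2+\langle w^2\rangle/2+\langle u,w\rangle+1 .
$$
The claim follows because $\langle u,w\rangle$ is at least the product of the divisibilities of $u$ and $w$.
\end{proof}

\subsection{A $2$-form on the Grothendieck group}

Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field over which $X$ is defined. The Atiyah class of $G\in\mathbf D(X)$ relative to $\Bbbk$ has a component $\kappa_G\in\Ext^1(G,G)\otimes\Omega_{\mathbb C/\Bbbk}$. Concretely, write $G$ as the fiber of a family over a smooth $\Bbbk$-variety $T$ at a point $z\in T(\mathbb C)$. Then $\kappa_G$ is the composite of $\operatorname{Der}_\Bbbk(\mathbb C)\to T_z(T_{\mathbb C})$ with the Kodaira-Spencer map. We fix $H^2(\mathcal O_X)\cong\mathbb C$ and put
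$$
\psi(G):=\operatorname{tr}(\kappa_G\circ\kappa_G)\in\textstyle\bigwedge^2\Omega_{\mathbb C/\Bbbk}.
$$
Up to a constant factor, this is a component of $\operatorname{ch}_2(G)\in H^2(X,\Omega^2_{X/\Bbbk})$. Hence $\psi$ is a homomorphism on the Grothendieck group $K(X)$.

\begin{lem}\label{lem:psi}
Let $S_1,\dots,S_l$ be simple objects without negative self-extensions. Then
$$
\rk\sum_j\psi(S_j)\le\sum_j\bigl(\langle v(S_j)^2\rangle+2\bigr).
$$
For a suitable $\Bbbk$, equality holds after the $S_j$ are replaced by very general deformations.
\end{lem}

\begin{proof}
The form $\sum\psi(S_j)$ is the pull-back of the non-degenerate Serre pairing by the map $\operatorname{Der}_\Bbbk(\mathbb C)\to\bigoplus_j\Ext^1(S_j,S_j)$. This gives the inequality.

Each $S_j$ belongs to a family over a smooth variety $T_j$ with bijective Kodaira-Spencer maps \cite{Mu2}, \cite{In}. Choose $\Bbbk$ so that these families are defined over it, and choose a complex point over the generic point of $\prod_jT_j$. Derivations of the function field of $\prod_jT_j$ extend to $\mathbb C$. So the above map is surjective at this point.
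\end{proof}

\section{Bridgeland stability.}\label{sect:Br}

\subsection{Stability conditions attached to intervals}

For an interval $I$ with midpoint $x$ and radius $t$, let $\sigma_I$ be Bridgeland's stability condition $\sigma_{(-xH,tH)}$ \cite{Br}. Its heart $\cA_x$ depends only on $x$, and its central charge is
$$
Z_I(u)=-\zeta_I(u)+\sqrt{-1}\,t\,\chi_u'(x).
$$
Let $\cP_I(\phi)$ be its slicing, and put $\cP_I:=\cP_I(1/2)$. This is an abelian category of finite length, preserved by tensoring with $\Pic^0(X)$. Let $\cM_I(u)$ be the stack of objects of $\cP_I$ with Mukai vector $u$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The Mukai vector of a non-zero object of $\cP_I$ lies on $I$. The walls for a given Mukai vector are locally finite. As the stability condition varies, stability of an object is open and semi-stability is closed \cite[\S9, \S15]{Br}.
\item[(F2)] An object of $\cP_J$ belongs to $\cA_{x(K)}$ and is $\sigma_K$-semi-stable whenever $(x(K),t(K))$ is on the semicircle with diameter $J$. This is the nestedness of walls \cite{Ma}, \cite{YY}. For such $K$ we have
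\begin{equation}\label{eq:circle}
\zeta_J(u)=\zeta_K(u)+(x(J)-x(K))\,\chi_u'(x(K)).
\end{equation}
\item[(F3)] The semi-stable objects with a given Mukai vector $u$ and a given phase form an open substack of finite type in the stack of complexes \cite{To}, \cite{MYY1}. Assume that $\langle u^2\rangle\ge0$ and that the stability condition is general for $u$. Then this stack is non-empty of pure dimension $\langle u^2\rangle/2+p(u)$. It contains stable objects if $\langle u^2\rangle>0$ or $u$ is primitive \cite{Y1}, \cite{KY}, \cite{MYY1}, \cite{MYY2}.
\end{enumerate}

\begin{lem}\label{lem:pure}
If $u$ lies on $I$, then $\cM_I(u)$ has pure dimension $\langle u^2\rangle/2+p(u)$.
\end{lem}

\begin{proof}
An isotropic vector has no walls, so let $\langle u^2\rangle>0$. Obstructions lie in the kernel of the trace map. Hence every component has dimension at least $\langle u^2\rangle+1$.

Now stratify by the Harder-Narasimhan type $(u_1,\dots,u_l)$ for a general stability condition near $\sigma_I$. By (F3), such a stratum has dimension at most
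$$
\sum_i\bigl(\langle u_i^2\rangle/2+p(u_i)\bigr)+\sum_{i<j}\langle u_i,u_j\rangle=\langle u^2\rangle/2+\sum_ip(u_i).
$$
All $u_i$ lie on $I$, so $\sum p(u_i)\le p(u)$ by Lemma \ref{lem:num} (3).
\end{proof}

\subsection{Truncations}

For $G\in\mathbf D(X)$, let $G_I\to G\to G^I$ be the triangle with $G_I\in\cP_I(>1/2)$ and $G^I\in\cP_I(\le1/2)$. We put
$$
F_G(I):=\zeta_I(v(G_I)).
$$

\begin{lem}\label{lem:mono}
\begin{enumerate}
\item[(1)] Let $I$ move smoothly through $I_0$, both endpoints having positive speed. Just before $I_0$, the object $G_I$ equals $G_{I_0}$. Just after $I_0$, it equals the truncation of $G$ in $\cP_{I_0}(\ge1/2)$.
\item[(2)] If $I<J$, then $\cP_I(\ge1/2)\subset\cP_J(>1/2)$ and $\cP_J(\le1/2)\subset\cP_I(<1/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The finitely many $\sigma_{I_0}$-stable factors of $G$ remain stable near $I_0$, and their phases vary continuously. Let $u$ be the Mukai vector of a factor of phase $1/2$. The derivative of $\zeta_I(u)$ at $I_0=[b,c]$ is $(\dot b\,\chi_u'(c)+\dot c\,\chi_u'(b))/2$, which is positive by Lemma \ref{lem:num} (1). So the phase of this factor crosses $1/2$ upwards.

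(2) Move linearly from $I$ to $J$. The condition $G\in\cP_K(\ge1/2)$ is closed in $K$, and by the proof of (1) it persists for a short time. Hence it holds at $J$ if it holds at $I$. A factor of phase $1/2$ at $J$ would violate the condition just before $J$. This proves the first inclusion. The second follows by taking right orthogonals.
\end{proof}

\begin{lem}\label{lem:nested}
Let $G\in\cP_J$ and let $I$ be an interval which does not contain $J$.
\begin{enumerate}
\item[(1)] If $I<J$, then $G_I=0$. If $I>J$, then $G_I=G$.
\item[(2)] If $I\subset J$, then $G_I$ is a subobject of $G$ in $\cA_{x(I)}$, and $\zeta_J(v(G_I))\le0$.
\item[(3)] If $0\to A\to G\to B\to0$ is exact in $\cP_J$, then $F_G(I)\le F_A(I)+F_B(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from Lemma \ref{lem:mono} (2), and it gives (3) in these two cases.

Let $I\subset J$. Take $K$ as in (F2) with $x(K)=x(I)$. Then $G\in\cA_{x(I)}$, so $G_I$ is a step of its $\sigma_I$-Harder-Narasimhan filtration. By \eqref{eq:circle}, the $\sigma_K$-semi-stability of $G$ says that $\zeta_J\le0$ on all subobjects. This proves (2).

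Moreover, $F_G(I)$ is the maximum of $\zeta_I$ over the subobjects of $G$ in $\cA_{x(I)}$. Each of them is an extension of a subobject of $B$ by a subobject of $A$. This proves (3).
\end{proof}

\subsection{Types}\label{subsect:type}

We treat two settings together.
\begin{enumerate}
\item[(I)] A number $y$ is fixed, and we consider intervals containing $y$ in their interior.
\item[(II)] We consider all intervals $I$, and $y$ denotes the midpoint $x(I)$.
\end{enumerate}
In either setting the \emph{level} of $I=[b,c]$ is $n(y-b)(c-y)$. It strictly increases when the interval is enlarged. For $s>0$, let $\Gamma_s$ be the set of intervals of level $s$. It is parametrized by the midpoint $x\in\mathbb R$, and both endpoints have positive derivative with respect to $x$. For $I\in\Gamma_s$ we have
\begin{equation}\label{eq:level}
\zeta_I(u)=\chi_u(y)-s\,r(u)+(x(I)-y)\,\chi_u'(y).
\end{equation}

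Fix $s_0>0$. Let $J\in\Gamma_{s_1}$ with $s_1>s_0$, and let $0\ne G\in\cP_J$. No $I\in\Gamma_{s_0}$ contains $J$. We have $I<J$ for $x(I)\ll0$ and $I>J$ for $x(I)\gg0$. Hence Lemma \ref{lem:mono} (1), Lemma \ref{lem:nested} (1) and compactness give a finite sequence
\begin{equation}\label{eq:filt}
0=G_0\to G_1\to\dots\to G_m=G
\end{equation}
with cones $0\ne U_i\in\cP_{I_i}$, where $I_1<\dots<I_m$ belong to $\Gamma_{s_0}$.

By Lemma \ref{lem:mono} (2), all $I_i$ are contained in $J$, and
\begin{equation}\label{eq:orth}
\Hom(\cP_I,\cP_{I'}[k])=0\qquad(I<I',\ k\le0).
\end{equation}
The same lemma shows that any sequence \eqref{eq:filt} satisfies $G_j=G_I$ for $I_j<I\le I_{j+1}$. So the sequence is unique and does not depend on $J$. We call $(v(U_1),\dots,v(U_m))$ the \emph{type} of $G$ at level $s_0$.

\begin{defn}
Assume that $w$ lies on $J$. A sequence $\tau=(u_1,\dots,u_m)$ with sum $w$ is \emph{admissible} for $J$ (at level $s_0$) if the following conditions hold.
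\begin{enumerate}
\item[(a)] $u_i$ lies on an interval $I_i\in\Gamma_{s_0}$ whose interior meets that of $J$, and $I_1<\dots<I_m$.
\item[(b)] $\zeta_J(u_1+\dots+u_j)\le0$ for all $j$.
\end{enumerate}
We put $p(\tau):=\sum p(u_i)$, and $F_\tau(I):=\sum_{I_i<I}\zeta_I(u_i)$ for $I\in\Gamma_{s_0}$.
\end{defn}

From now on we regard $F_G$ as a function on $\Gamma_{s_0}$. If $G$ has type $\tau$, then $F_G=F_\tau$.

\begin{prop}\label{prop:type}
Assume that $G\in\cM_J(w)$ has type $\tau$.
\begin{enumerate}
\item[(1)] $\tau$ is admissible for $J$.
\item[(2)] The objects of type $\tau$ form a constructible locus of dimension $\langle w^2\rangle/2+p(\tau)$ in $\cM_J(w)$.
\item[(3)] $\rk\psi(G)\le2p(\tau)$ for every choice of $\Bbbk$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from Lemma \ref{lem:nested} (2).

(2) Both $G_{j-1}$ and $U_j$ are subquotients of $G$ in $\cA_{x(I_j)}$. Hence $\Ext^k(U_j,G_{j-1})=0$ for $k<0$. Let $\mathcal F$ be the stack of all sequences \eqref{eq:filt} with $U_j\in\cM_{I_j}(u_j)$ which satisfy this open condition. By \eqref{eq:orth} and Serre duality, $\Ext^k(U_j,G_{j-1})=0$ also for $k\ge2$. So $\mathcal F$ is an iterated vector bundle stack over $\prod_j\cM_{I_j}(u_j)$, of relative dimension $\sum_{i<j}\langle u_i,u_j\rangle$. By Lemma \ref{lem:pure}, it has pure dimension $\langle w^2\rangle/2+p(\tau)$.

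The condition $G_m\in\cP_J$ defines an open substack of $\mathcal F$, which is non-empty by assumption. Since \eqref{eq:filt} is canonical, this substack maps bijectively onto our locus and preserves automorphism groups.

(3) Apply Lemma \ref{lem:psi} to the stable factors of all the $U_i$, and use Lemma \ref{lem:num} (3).
\end{proof}

\section{Wall crossing.}\label{sect:wall}

We keep the setting, (I) or (II), and the level $s_0$ fixed.

\subsection{Rays and their collisions}

Assume that $u$ lies on an interval of the chosen setting. By \eqref{eq:level} and \eqref{eq:ends}, for each $s>0$ it lies on exactly one interval $I_u(s)\in\Gamma_s$. We call this family the \emph{ray} of $u$. Nearby members of a ray are nested by Lemma \ref{lem:num} (2). Hence $I_u(s)\subset I_u(s')$ for $s<s'$. Differentiating \eqref{eq:level}, we get
\begin{equation}\label{eq:speed}
\frac{d}{ds}\,x(I_u(s))=\frac{r(u)}{\chi_u'(y)} .
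\end{equation}
We define an alternating form by
$$
[u,w]:=r(u)d(w)-r(w)d(u)=r(u)\chi_w'(y)-r(w)\chi_u'(y).
$$
The equation $\zeta_{[b,c]}(u)=0$ is affine in $(b+c,bc)$, so two distinct rays meet at most once. If the rays of $u$ and $w$ meet and $[u,w]=0$, then they coincide. If they meet and $[u,w]>0$, then \eqref{eq:speed} shows that $I_u(s)<I_w(s)$ before the meeting and $I_u(s)>I_w(s)$ after it.

The \emph{flow} of an admissible sequence is the following process. Let $s$ increase from $s_0$, and let each vector follow its ray. Whenever several vectors lie on the same interval, replace them by their sum. This is possible by Lemma \ref{lem:num} (3). At each level the vectors are sums of consecutive blocks of the original sequence.

\begin{lem}\label{lem:flow}
If $\tau$ is admissible for $J\in\Gamma_{s_1}$, then its flow consists of a single vector at level $s_1$.
\end{lem}

\begin{proof}
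Let $z_1,\dots,z_l$ be the vectors at level $s_1$, lying on $K_1<\dots<K_l$. Each $K_i$ contains one of the initial intervals, so its interior meets that of $J$. We have $\zeta_J(z_1)\le0$ by (b), and $\Gamma_{s_1}$ is totally ordered. So Lemma \ref{lem:num} (2) gives $K_1=J$ or $K_1>J$. The same lemma then gives $\zeta_J(z_i)<0$ for $i\ge2$. Since $\sum\zeta_J(z_i)=0$, we get $l=1$.
\end{proof}

\begin{lem}\label{lem:N}
Let $(u_i)$ and $(w_j)$ be admissible for $J$, with sums $u$ and $w$. If $[u,w]>0$, then
$$
\sum_{I_{u_i}(s_0)<I_{w_j}(s_0)}[u_i,w_j]>0 .
$$
\end{lem}

\begin{proof}
Run the two flows independently, so that vectors of different flows pass through each other. Let $N(s)$ be the sum of $[u',w']$ over all pairs, one vector from each flow at level $s$, with $I_{u'}(s)<I_{w'}(s)$.

By bilinearity, a merger within one flow does not change $N$. At a meeting of rays from different flows, a pair can leave the sum only if $[u',w']>0$, and can enter it only if $[u',w']<0$. Hence $N$ is non-increasing.

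By Lemma \ref{lem:flow}, all the vectors present just below the level of $J$ meet at $J$. There we have $N=\sum\max([u',w'],0)\ge[u,w]>0$. Therefore $N(s_0)>0$.
\end{proof}

\subsection{Extensions which preserve truncations}

The following lemma is the main step.

\begin{lem}\label{lem:glue}
Let $J$ have level greater than $s_0$, and let $A,B\in\cP_J$. Assume that $[v(A),v(B)]>0$ and that $\Hom(B,A\otimes P)=0$ for all $P\in\Pic^0(X)$. Then there is a non-split extension $0\to A\to C\to B\to0$ with $F_C=F_A+F_B$.
\end{lem}

\begin{proof}
Let $A_i\in\cP_{I_i}$ and $B_j\in\cP_{K_j}$ be the cones in \eqref{eq:filt} for $A$ and $B$. Represent $A$ and $B$ as iterated mapping cones of bounded complexes of vector bundles which represent the $A_i$ and the $B_j$. We obtain subcomplexes
$$
\cC_<\subset\cC_\le\subset\cC:=\mathcal Hom^\bullet(B,A).
$$
Here $\cC_<$ has the graded pieces $\mathcal Hom^\bullet(B_j,A_i)$ with $I_i<K_j$, and $\cC_\le$ has in addition those with $I_i=K_j$.

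We first show that $\chi(\cC_<)<0$. Let $P\in\Pic^0(X)$. By \eqref{eq:orth} and Serre duality, $H^k(X,\cC_<\otimes P)=0$ for $k\ge2$. For $k<0$ we have $H^k(X,(\cC/\cC_<)\otimes P)=0$, by \eqref{eq:orth} and because each $\cP_I$ is contained in a heart. Hence for $k\le0$ the group $H^k(X,\cC_<\otimes P)$ injects into $\Ext^k(B,A\otimes P)$, which is zero. Thus only $H^1$ can be non-zero, and $\chi(\cC_<)\le0$.

Suppose that $\chi(\cC_<)=0$. Then $\mathbf R\Gamma(\cC_<\otimes P)=0$ for all $P$, so $\Phi(\cC_<)=0$. Since $\Phi$ is an equivalence \cite{Mu1}, $\cC_<$ is acyclic. But
$$
(c_1(\cC_<)\cdot H)=-\sum_{I_i<K_j}[v(A_i),v(B_j)]<0
$$
by Proposition \ref{prop:type} (1) and Lemma \ref{lem:N}. This is a contradiction, so $\chi(\cC_<)<0$.

By Lemma \ref{lem:num} (3),
$$
\chi(\cC_\le)=\chi(\cC_<)-\sum_{I_i=K_j}\langle v(A_i),v(B_j)\rangle<0 .
$$
The cohomology of $\cC_\le$ lies in degrees $0,1,2$, so $H^1(X,\cC_\le)\ne0$. This group injects into $\Ext^1(B,A)$, because $H^0(X,\cC/\cC_\le)=0$ by \eqref{eq:orth}. Let $C$ be the extension defined by a non-zero element $e$ of it.

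For $I\in\Gamma_{s_0}$, the map $\cC_\le\to\mathcal Hom^\bullet(B_I,A^I)$ is zero. So the restriction of $e$ to $B_I$ lifts to a morphism $B_I\to A_I[1]$. By the $3\times3$ lemma there is a triangle $C'\to C\to C''$, where $C'$ is an extension of $B_I$ by $A_I$, and $C''$ is an extension of $B^I$ by $A^I$. Then $C'=C_I$, and so $F_C(I)=F_A(I)+F_B(I)$.
\end{proof}

\begin{prop}\label{prop:cross}
Let $s_0<s<s'$, and let $G\in\cM_{I_w(s)}(w)$. Then there is $G'\in\cM_{I_w(s')}(w)$ such that $[G']=[G]$ in $K(X)$ and $F_{G'}\ge F_G$.
\end{prop}

\begin{proof}
By (F1), the segment of the ray between levels $s$ and $s'$ is divided into finitely many open pieces on which semi-stability is constant. An object which is semi-stable on a piece is semi-stable on its closure. So we may assume that $s'$ is close to $s$.

Put $J:=I_w(s)$. For $u$ lying on $J$, put
$$
q(u):=\chi_u'(x(J))>0,\qquad\lambda(u):=-r(u)/q(u).
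$$
Then $\lambda$ is a slope function on $\cP_J$, and $[u,u']>0$ if and only if $\lambda(u)<\lambda(u')$. The Harder-Narasimhan factors at $I_w(s')$ of an object of $\cM_J(w)$ belong to $\cP_J$. For $u$ lying on $J$, the number $\zeta_{I_w(s')}(u)$ has the sign of $\lambda(u)-\lambda(w)$, by \eqref{eq:speed} and Lemma \ref{lem:num} (2). Therefore it suffices to find a $\lambda$-semi-stable $G'\in\cP_J$ with the required properties.

Consider collections $S_1,\dots,S_l$ of $\lambda$-stable objects of $\cP_J$ such that $\bigoplus S_i$ has the same Jordan-H\"older factors in $\cP_J$ as $G$, and $\sum F_{S_i}\ge F_G$. The $\lambda$-stable factors of $G$ form such a collection, by Lemma \ref{lem:nested} (3). The quantity
$$
\mathcal E:=\sum_iq(S_i)\lambda(S_i)^2
$$
takes finitely many values on these collections. Choose one which minimizes it.

Suppose that it has two members $A,B$ with $\lambda(A)<\lambda(B)$. They satisfy the assumptions of Lemma \ref{lem:glue}. Let $C$ be the resulting extension, and replace $A,B$ by the $\lambda$-stable factors $C_i$ of $C$. By Lemma \ref{lem:nested} (3), we get another collection of the same kind.

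All $\lambda(C_i)$ lie in $[\lambda(A),\lambda(B)]$. None equals $\lambda(B)$, since a $\lambda$-stable subobject of $C$ of that slope would split the extension. They do not all equal $\lambda(A)$, since $\lambda(C)>\lambda(A)$. As $q$ and $q\lambda$ are additive, $\mathcal E$ changes by
$$
\sum_iq(C_i)\bigl(\lambda(C_i)-\lambda(A)\bigr)\bigl(\lambda(C_i)-\lambda(B)\bigr)<0 .
$$
This contradicts minimality. Hence all $\lambda(S_i)$ are equal, and we take $G':=\bigoplus S_i$.
\end{proof}

\subsection{Existence of large strata}

\begin{thm}\label{thm:exist}
Assume that $w$ lies on $J\in\Gamma_{s_1}$, where $s_1>s_0$. Let $\tau$ be an admissible sequence for $J$ with sum $w$. Then some object of $\cM_J(w)$ has a type $\tau'$ with
$$
F_{\tau'}\ge F_\tau\quad\text{and}\quad p(\tau')\ge p(\tau).
$$
\end{thm}

\begin{proof}
Write $\tau=(u_1,\dots,u_m)$ and take a small $\epsilon>0$. For each $i$, take a stability condition in a chamber for $u_i$ whose closure contains $\sigma_{I_{u_i}(s_0+\epsilon)}$. By (F3), there is a semi-stable object $U_i$ with Mukai vector $u_i$ which is stable if $\langle u_i^2\rangle>0$, and is a direct sum of $p(u_i)$ stable objects otherwise. By (F1), we have $U_i\in\cP_{I_{u_i}(s)}$ for $s_0\le s\le s_0+\epsilon$. Hence $\sum F_{U_i}=F_\tau$. By Lemma \ref{lem:psi}, we can choose $\Bbbk$ and these stable objects so that
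$$
\rk\sum_i\psi(U_i)=2p(\tau).
$$

We now carry the objects along the flow of $\tau$, starting at level $s_0+\epsilon$. Between two collisions we apply Proposition \ref{prop:cross} to each object. At a collision we take the direct sum of the objects which meet. By Lemma \ref{lem:flow}, we arrive at a single object $G\in\cM_J(w)$ with $F_G\ge F_\tau$ and $[G]=\sum[U_i]$.

Let $\tau'$ be the type of $G$. Since $\psi$ is additive, Proposition \ref{prop:type} (3) gives $2p(\tau')\ge\rk\psi(G)=2p(\tau)$.
\end{proof}

\section{Proofs of the main results.}\label{sect:proof}

\subsection{The Gieseker chamber}

We return to $v=(r,\xi,a)$ with $r>0$ and $\langle v^2\rangle>0$. Let $J$ grow along the ray of $v$. By \eqref{eq:ends}, its right endpoint tends to $\infty$, and its left endpoint tends to $-\mu$ from above. With $x=x(J)$ we have
$$
\zeta_J(w)=\chi_w(x)-\frac{r(w)}r\chi_v(x).
$$
So condition (b) for all large $J$ is exactly \eqref{eq:G}.

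\begin{lem}\label{lem:finite}
Work in setting (I) with a rational number $y>-\mu$.
\begin{enumerate}
\item[(1)] Only finitely many sequences with sum $v$ are admissible for some $s_0$ and $J$.
\item[(2)] $\cM_J(v)=\cM_H(v)$ for all large $J$ on the ray of $v$.
\item[(3)] There is $\epsilon>0$ such that, for every $E\in\cM_H(v)$, the Harder-Narasimhan filtration of $E$ for $\sigma_{[y-t,y+t]}$ is independent of $t\in(0,\epsilon)$. The Mukai vectors of its factors belong to a finite set independent of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that a given vector $w$ has only finitely many splittings $w=w'+w''$ into two vectors lying on a common interval of positive level $s$.

After multiplying the Mukai lattice by $e^{yH}$, we may assume that $y=0$. The positive numbers $d':=d(w')$ and $d'':=d(w'')$ have bounded denominators and a fixed sum, so we may fix them. Then $\delta:=w'/d'-w''/d''=(\rho,\eta,\alpha)$ lies in a fixed lattice and determines the splitting. We have $(\eta\cdot H)=0$, and $\alpha=s\rho$ by \eqref{eq:level}. Moreover
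$$
-(\eta^2)+2\rho\alpha=-\langle\delta^2\rangle\le\frac{2\langle w',w''\rangle}{d'd''}\le\frac{\langle w^2\rangle}{d'd''}.
$$
Either $\rho=\alpha=0$ or $\rho\alpha>0$. So $\delta$ is bounded, which proves the claim.

By Lemma \ref{lem:flow}, an admissible sequence is obtained from $v$ by repeated splittings. Its length is bounded, because the $\chi_{u_i}'(y)$ are positive with bounded denominators. This proves (1).

The claim also shows that semi-stability changes only finitely often along each ray. So (2) follows from the description of the large volume limit \cite[Prop.~14.2]{Br}.

By (F2) and \eqref{eq:level}, the sequence \eqref{eq:filt} at level $nt^2$ is the Harder-Narasimhan filtration for $\sigma_{[y-t,y+t]}$. By (1), only finitely many Mukai vectors occur as its factors. Each of them has finitely many walls on its ray, and their rays cross finitely often. This proves (3).
\end{proof}

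We also use the theorem of Lahoz and Rojas \cite{LR} that Chern degree functions and cohomological rank functions agree on abelian surfaces. It says that, for rational $x>-\mu$, the number $h_E(x)$ is the sum of the positive values $\chi_u(x)$ over the factors $u$ of the filtration in Lemma \ref{lem:finite} (3) with $y=x$. In our notation,
\begin{equation}\label{eq:LR}
h_E(x)=\chi_{v(E_I)}(x)=F_E(I)+nt^2\,r(v(E_I)),\qquad I=[x-t,x+t],\quad0<t<\epsilon .
\end{equation}

\subsection{Proof of Theorem \ref{thm:FM}.}\label{subsect:FM}

We use setting (I) with $y=0$ and $s_0=nt^2$. Let $\widehat H$ be the dual polarization. The functor $\Phi[1]$ identifies $\sigma_{(0,tH)}$-semi-stability, and the order of phases, with those for $\sigma_{(0,(nt)^{-1}\widehat H)}$. For $t\ll1$ the latter is the large volume limit. A semi-stable object of given class is then an $\widehat H$-semi-stable sheaf if its rank is non-negative, and the shifted derived dual of one otherwise (\cite{YY}; see also \cite[\S3]{Y3}). Thus the $\Phi$-type of $E$ is its type at any sufficiently small level $s_0$.

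By \eqref{eq:level}, for $I\in\Gamma_{s_0}$ with midpoint $x$ we have
$$
\zeta_I(u)=a(u)-s_0r(u)+x\,d(u).
$$
So condition (a) says that $\langle u_i^2\rangle\ge0$, that $d(u_i)>0$, and that the slopes $(a(u_i)-s_0r(u_i))/d(u_i)$ strictly decrease. Also
$$
F_\tau(I)=\sum_i\max\bigl(a(u_i)-s_0r(u_i)+x\,d(u_i),\,0\bigr)
$$
is the support function of $\Pi_{s_0}(\tau)$.

By Lemma \ref{lem:finite} (1), $\fS_\Phi(v)$ is finite, and we can fix a small $s_0$ and a large $J$ with two properties. First, $\fS_\Phi(v)$ is the set of admissible sequences. Second, $\tau\preceq\tau'$ is equivalent to $F_\tau\le F_{\tau'}$.

Proposition \ref{prop:type} now shows that all $\Phi$-types belong to $\fS_\Phi(v)$, and it gives the upper bound for the dimension. Conversely, let $\tau\in\mathfrak T$. By Theorem \ref{thm:exist}, some sheaf has a $\Phi$-type $\tau'\succeq\tau$ with $p(\tau')\ge p(\tau)$. Then $\tau'\in\mathfrak T$. By Proposition \ref{prop:type} (2), its locus has dimension at least $\langle v^2\rangle/2+p(\tau)$. \qed

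\begin{proof}[Proof of Corollary \ref{cor:BN}]
If $E$ has $\Phi$-type $\tau$, then \eqref{eq:LR} gives
$$
\min_Ph^0(E\otimes P)=h_E(0)=\sum_i\max(a(v_i),0).
$$
This is the limit, as $s\to0$, of the maximal height of $\Pi_s(\tau)$. So it is monotone for $\preceq$, and Theorem \ref{thm:FM} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Hilb}.}

We use setting (II), in which the midpoint of $I_u(s)$ is $x_u(s)$. The locus $\mathcal W$ is closed by semicontinuity. We always take $s_0=nt^2$ so small that \eqref{eq:LR} holds for all $x\in\Sigma$ and all $E\in\cM_H(v)$.

\emph{The lower bound.} Let $\tau\in\fS_h(v)$. For a fixed large $J$ and all small $s_0$, the sequence $\tau$ is admissible. By Theorem \ref{thm:exist} and Proposition \ref{prop:type} (2), the sheaves $E\in\cM_H(v)$ with $F_E\ge F_\tau$ on $\Gamma_{s_0}$ include a non-empty constructible locus of dimension at least $\langle v^2\rangle/2+p(\tau)$.

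Let $x=l/m\in\Sigma$ and $I=[x-t,x+t]$, and let $t\to0$. Then $F_\tau(I)\to h_\tau(x)$. By \eqref{eq:LR} and Lemma \ref{lem:finite} (3), $F_E(I)\to h_E(x)$ uniformly in $E$. Both limits lie in $m^{-4}\mathbb Z$. Hence, for small $s_0$, the inequality $F_E\ge F_\tau$ implies $h_E\ge h_\tau$ on $\Sigma$. So if $h_\tau\ge k$ on $\Sigma$, then $\mathcal W$ is non-empty of dimension at least $\langle v^2\rangle/2+p(\tau)$.

Taking $k=h_\tau$, we see that any finitely many of the closed loci $\{h_E(x)\ge h_\tau(x)\}$ have a common point. Since $\cM_H(v)$ is noetherian, all of them have a common point. This is the last assertion of the theorem.

\emph{The upper bound.} Let $E\in\mathcal W$, and let $\tau_0$ be its type at level $s_0$. It is admissible for all large $J$, so it satisfies \eqref{eq:G}. Its intervals lie in $(-\mu,\infty)$.

Run the flow backwards: let $s$ decrease from $s_0$ to $0$, and again replace vectors which meet by their sum. After finitely many mergers we obtain a sequence $\tau$. Its partial sums are among those of $\tau_0$, and its intervals are contained in those of $\tau_0$. Hence $\tau\in\fS_h(v)$. By Lemma \ref{lem:num} (3), $p(\tau)\ge p(\tau_0)$.

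We claim that $h_\tau(x)\ge h_E(x)$ for $x\in\Sigma$. For $0<s\le s_0$ put
$$
g(s):=\sum_{x_u(s)<x}\bigl(\chi_u(x)-s\,r(u)\bigr),
$$
where $u$ runs over the vectors of the backward flow at level $s$. A summand vanishes when $x_u(s)=x$. So $g$ is continuous and piecewise affine, with slope $-\sum r(u)$.

Consider a level at which $x_u(s)=x$ for some vectors $u$. By \eqref{eq:speed}, those among them which are counted just below this level have positive rank. Those counted just above it have negative rank. Therefore $g$ is convex. For the same reason, its left slope at $s_0$ is at most $-r(v(E_I))$, where $I=[x-t,x+t]$. Hence
$$
h_\tau(x)=\lim_{s\to0}g(s)\ge g(s_0)+s_0\,r(v(E_I))=h_E(x)
$$
by \eqref{eq:LR}. This proves the claim, and so $h_\tau\ge k$ on $\Sigma$.

Thus $\mathcal W$ is covered by countably many constructible loci, one for each type $\tau_0$. By Proposition \ref{prop:type} (2), each has dimension at most the right hand side of the formula in the theorem. Since $\mathbb C$ is uncountable, the same bound holds for $\mathcal W$. \qed

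\subsection{An example.}

\begin{ex}
Assume that $\NS(X)=\mathbb ZH$ and $(H^2)=2$, and let $v=(2,3H,0)$. The moduli space has dimension $20$. If $\tau\in\fS_\Phi(v)$ and $a(v_1)>0$, then $v_1$ is one of
$$
(1,H,1),\quad(2,2H,1),\quad(2,2H,2),\quad(3,2H,1).
$$
Among these $\tau$, the largest value of $p(\tau)$ is $7$. It is attained by $((1,H,1),(1,2H,-1))$. The only one with $\sum\max(a(v_i),0)\ge2$ is $((2,2H,2),(0,H,-2))$, for which $p(\tau)=4$.

By Corollary \ref{cor:BN}, the stable sheaves with $h^0(E\otimes P)\ge k$ for all $P$ form a closed subset of the moduli space of dimension $17$ for $k=1$ and $14$ for $k=2$. There are none for $k\ge3$.
\end{ex}

\end{document}
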